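\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\M}{\widetilde{M}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\bM}{\partial\widetilde{M}}
\newcommand{\R}{\mathbb R}
\newcommand{\ls}{\lesssim}
\newcommand{\Sh}{\mathcal O}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[A short proof of the local limit theorem]{A short proof of the local limit theorem\\ in negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ledrappier and Lim proved that the heat kernel of the universal cover of a closed negatively curved manifold is asymptotic to $C(x,y)\,t^{-3/2}e^{-\lambda_0t}$, where $\lambda_0$ is the bottom of the spectrum. We give a short proof of this theorem and of their formula for $C(x,y)$. It uses neither thermodynamic formalism nor mixing of the geodesic flow.

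The rapid decay property of the fundamental group gives a Hardy inequality at $\lambda_0$, and the uniform Ancona inequality follows from it by integration by parts. The singularity of the Green function at $\lambda_0$ is then found by viewing each geodesic triangle from its centre.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $M$ is a closed connected Riemannian manifold of dimension $m\geq2$ whose sectional curvature is negative. We write $\M$ for its universal cover, $\Gamma$ for the group of deck transformations, $d$ for the distance and $dx$ for the volume on $\M$. The geometric boundary is $\bM$, and $\Mh=\M\cup\bM$. We fix a point $o\in\M$ and a bounded Borel fundamental domain $M_0$ containing it.

Let $\Delta=-\Div\nabla$, let $\wp(t,x,y)$ be the kernel of $e^{-t\Delta}$ on $\M$, and let $\lambda_0$ be the bottom of the spectrum of $\Delta$ in $L^2(\M)$. The purpose of this article is to give a simple proof of the following theorem of Ledrappier and Lim \cite[Theorem 1.1]{LL}.

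\begin{theo}[Local Limit Theorem]\label{main}
For all $x,y\in\M$, the limit
\[ C(x,y)\;=\;\lim_{t\to\infty}t^{3/2}e^{\lambda_0t}\wp(t,x,y) \]
exists, and $0<C(x,y)<\infty$.
\end{theo}

For the hyperbolic space $\mathbb H^3$ this can be read from the closed form of the heat kernel. For rank one symmetric spaces it is due to Bougerol \cite{Bo}. The corresponding statement for random walks was proved on free groups by Gerl and Woess \cite{GW} and Lalley \cite{La}. For symmetric walks with finite support, it was proved on cocompact Fuchsian groups by Gou\"ezel and Lalley \cite{GL} and on non-elementary hyperbolic groups by Gou\"ezel \cite{Go}. See Hong \cite{Ho} for Brownian motion on metric trees.

The only earlier proof of Theorem~\ref{main} that we know is the one in \cite{LL}. It follows the plan of \cite{GL} and \cite{Go}, which has three steps: extend Ancona's inequality \cite{An} up to $\lambda_0$, derive an approximate differential equation for the Green function in the spectral parameter, and apply a Tauberian theorem. We keep this plan and its last step. The first two steps, which take up nearly all of \cite{LL}, are done differently.

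In \cite{LL}, the first step uses Gibbs measures, Gou\"ezel's random barriers, a superexponential estimate for relative Green functions and an induction on scales. We use instead the following Hardy inequality. For $u$ in the Sobolev space $W^{1,2}(\M)$, set
\[ Q(u)=\int_{\M}\big(|\nabla u|^2-\lambda_0u^2\big). \]

\begin{theo}[Hardy inequality]\label{hardy}
There is a constant $C$ such that, for all $y\in\M$, $R\geq1$ and $u\in W^{1,2}(\M)$,
\[ \int_{B(y,R)}u^2\leq CR^3\,Q(u)\qquad\text{and}\qquad\int_{\M}e^{-d(y,w)}u(w)^2\,dw\leq C\,Q(u). \]
\end{theo}

Theorem~\ref{hardy} follows in a few lines from the rapid decay property of $\Gamma$. A half-space of $\M$ based at $y$ has a cutoff function $\chi$ with $|\nabla\chi|^2\leq Ce^{-2d(y,\cdot)}$. Far from $y$ this is much smaller than the Hardy weight, and that gain is enough to prove Ancona's inequality.

In \cite{LL}, the second step uses H\"older regularity of the Martin kernel, renewal theory on large spheres, and Dolgopyat-type estimates for two- and three-fold mixing, uniform in the potential. We need none of these. We integrate over all of $\M$ and never need a limit on a single sphere. The differential equation compares the traces, over $M_0$, of the square and the cube of the Green operator. The latter is an integral over triangles modulo $\Gamma$. If one places the centre of the triangle near $o$, instead of a vertex, it becomes the integral of a bounded function against a product of three equal measures. Weak convergence of these measures then suffices.

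The proof also gives the description of the limit found in \cite[Theorems 1.5 and 1.7]{LL}. Let $G_0(x,y)=\int_0^\infty e^{\lambda_0t}\wp(t,x,y)\,dt$.

\begin{theo}\label{formula}
For $x\in\M$ and $\xi\neq\eta$ in $\bM$, the Martin and Na\"\i m kernels
\[ k(x,\xi)=\lim_{z\to\xi}\frac{G_0(x,z)}{G_0(o,z)},\qquad
\theta(\xi,\eta)=\lim_{y\to\xi,\,z\to\eta}\frac{G_0(y,z)}{G_0(y,o)G_0(o,z)} \]
exist and are positive. There is a unique finite measure $\mu$ on $\bM$ such that
\begin{equation}\label{conformal}
\gamma_*\mu=k(\gamma o,\cdot)^2\mu\quad\text{for all }\gamma\in\Gamma
\end{equation}
and $\int_{M_0}\int_{\bM} k(x,\xi)^2\,d\mu(\xi)\,dx=1$. With the constant $\kappa>0$ defined in \eqref{kappa},
\[ C(x,y)=\frac1{2\sqrt{\pi\kappa}}\int_{\bM}k(x,\xi)\,k(y,\xi)\,d\mu(\xi). \]
\end{theo}

The constant $\Upsilon$ of \cite{LL} is $1/\kappa$. We do not recover the H\"older estimates, the equidistribution of spheres or the uniform mixing proved there.

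The sections follow the order of the proof. Section~\ref{sec:potential} contains the first properties of the Green function and the proof of Theorem~\ref{hardy}. In Section~\ref{sec:ancona} we prove the uniform Ancona inequality and construct $k$ and $\theta$. The measure $\mu$ is obtained in Section~\ref{sec:measures}. In Section~\ref{sec:proof} we derive the differential equation and conclude. Appendix I gives the short proof of rapid decay. Appendix II lists the classical facts that we use, labelled (G1)--(G3) and (A1)--(A5). No result of \cite{LL}, \cite{GL}, \cite{Go} or \cite{An} is assumed.

\begin{remark}
We rescale the metric so that the curvature is at most $-1$. This affects neither Theorems~\ref{main} and~\ref{formula} nor the first inequality of Theorem~\ref{hardy}, which implies the second. The letter $C$ denotes a constant that depends only on $M$ and on choices fixed once and for all, such as $M_0$. Any further dependence is shown by a subscript. We write $a\ls b$ for $a\leq Cb$, and $a\asymp b$ for $a\ls b\ls a$. In particular, all constants are independent of the spectral parameter $s\in[0,1]$ used below.
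\end{remark}

\section{Potential theory and Hardy inequality}\label{sec:potential}

Set $H=\Delta-\lambda_0$, and let $q_t(x,y)=e^{\lambda_0t}\wp(t,x,y)$ be the kernel of $e^{-tH}$. For $s\in[0,1]$, define
\[ G_s(x,y)=\int_0^\infty e^{-st}q_t(x,y)\,dt,\qquad g_s(x,y)=\int_1^\infty e^{-st}q_t(x,y)\,dt. \]
Thus $G_s$ is the Green function of $H+s$, and $g_s$ is a version of it with no singularity on the diagonal. Both kernels are symmetric and $\Gamma$-invariant, and they increase to $G_0$ and $g_0$ as $s\downarrow0$. For $s>0$, $g_s$ is the kernel of $e^{-(H+s)}(H+s)^{-1}$, an operator of norm $e^{-s}/s$. The function $g_s(x,\cdot)=e^{-s}(H+s)^{-1}q_1(x,\cdot)$ then lies in the domain of $H$, hence in $W^{1,2}(\M)$, and
\begin{equation}\label{equations}
(H+s)G_s(x,\cdot)=\delta_x,\qquad (H+s)g_s(x,\cdot)=e^{-s}q_1(x,\cdot).
\end{equation}

The finiteness of $g_0$ is the analogue of a theorem of Guivarc'h \cite{Gu}. We prove it with the geometric mean of two positive solutions, a standard device in criticality theory (see \cite{Pi}).

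\begin{lem}\label{basic}
The kernel $g_0$ is finite, and the following hold uniformly in $s\in[0,1]$.
\begin{enumerate}
\item (Harnack inequality) $g_s(x,x)\asymp1$ and $g_s(x,y)\leq Ce^{Cd(y,y')}g_s(x,y')$.
\item If $d(x,y)\geq1$, then $|\nabla_yG_s(x,y)|\ls G_s(x,y)\asymp g_s(x,y)$. Moreover, $G_s(x,y)/g_s(x,y)\to1$ as $d(x,y)\to\infty$.
\item Let $u$ be either $g_s(\cdot,z)$ or a nonnegative solution of $(H+s)u=0$ on $\M$. Then
\begin{equation}\label{easy}
g_s(x,y)\,u(y)\ls u(x)\quad\text{for all }x,y\in\M.
\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
Integrating the first inequality of (A2) in $t$ and iterating gives the inequality in (1), with values in $(0,\infty]$. So it is enough to show that $g_0$ is finite at one pair of points.

Let $h>0$ satisfy $Hh=0$, as in (A3). Then $\Div\nabla\log h=-\lambda_0-|\nabla\log h|^2<0$, so the field $\nabla\log h$ does not descend to the closed manifold $M$. Hence some translate $h'=h\circ\gamma$ is not proportional to $h$. The function $v=\sqrt{hh'}$ satisfies
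\[ Hv=f,\qquad\text{where }f=\tfrac14|\nabla\log(h/h')|^2\,v\geq0,\quad f\not\equiv0. \]
By the maximum principle on large balls (A4), $\int G_0(o,y)f(y)\,dy\leq v(o)$. Thus $g_0$ is finite. Since $g_1\leq g_s\leq g_0$, cocompactness gives $g_s(x,x)\asymp1$. By monotone convergence, \eqref{equations} also holds for $s=0$.

For $d=d(x,y)\geq1$, the Gaussian bound in (A2) gives $0\leq G_s-g_s\ls e^{-d^2/10}$, while $g_s\geq C^{-1}e^{-Cd}$ by (1). Together with (A1), this proves (2).

In (3), we have $(H+s)u\geq0$. Also $u(y)\ls u$ on the closed ball $\overline B(y,1)$, by (1) or (A1). This proves \eqref{easy} for $x$ in that ball. Let $\Omega$ be a large ball centred at $y$. Its Dirichlet Green function $G_s^\Omega(\cdot,y)$ vanishes on $\partial\Omega$ and is at most $C$ on $\partial B(y,1)$. The maximum principle gives $G^\Omega_s(\cdot,y)u(y)\ls u$ on $\Omega\setminus B(y,1)$. Now let $\Omega$ increase to $\M$.
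\end{proof}

For a $\Gamma$-invariant kernel $T$, set $\|T\|_\Gamma^2=\int_{M_0}\int_{\M}T(x,y)^2\,dy\,dx$. The next statement is the rapid decay property of $\Gamma$ (Haagerup \cite{Ha}, Jolissaint \cite{Jo}, de la Harpe \cite{dH}), written for kernels. It is proved in Appendix I.

\begin{prop}\label{RD}
Let $T\geq0$ be a measurable $\Gamma$-invariant kernel, $u,v\in L^2(\M)$ and $R\geq1$. Assume either that $v$ vanishes outside a ball of radius $R$, or that $T(x,y)=0$ whenever $d(x,y)>R$. Then
\[ \iint|v(x)|\,T(x,y)\,|u(y)|\,dx\,dy\ls R^{3/2}\,\|T\|_\Gamma\,\|u\|_2\,\|v\|_2. \]
\end{prop}

\begin{proof}[Proof of Theorem~\ref{hardy}]
For $s>0$, the operator $T_s=e^{-H}(H+s)^{-1/2}$ has the positive invariant kernel $\pi^{-1/2}\int_0^\infty t^{-1/2}e^{-st}q_{t+1}\,dt$. By the semigroup property,
\[ \int_{\M}T_s(x,w)^2\,dw=\int_0^\infty e^{-st}q_{t+2}(x,x)\,dt\leq g_0(x,x), \]
so that $\|T_s\|_\Gamma\ls1$. Write
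\[ u=(1-e^{-H})u+T_s(H+s)^{1/2}u. \]
Since $(1-e^{-\omega})^2\leq\omega$ for $\omega\geq0$, the first term has norm at most $Q(u)^{1/2}$. Applying Proposition~\ref{RD} to the second term, we get
\[ \|u\|_{L^2(B(y,R))}\leq Q(u)^{1/2}+CR^{3/2}\big(Q(u)+s\|u\|_2^2\big)^{1/2}. \]
Letting $s\to0$ proves the first inequality of the theorem. To get the second, multiply the first by $e^{-R}$ and sum over $R=1,2,\dots$
\end{proof}

\begin{cor}\label{tail}
For all $y\in\M$ and $r\geq0$,
\[ \int_{d(y,w)\geq r}e^{-d(y,w)}g_0(y,w)^2\,dw\ls e^{-r/2}. \]
\end{cor}

\begin{proof}
For $s>0$, \eqref{equations} gives $Q(g_s(y,\cdot))\leq\int q_1(y,w)g_s(w,y)\,dw\leq g_0(y,y)\ls1$. By Theorem~\ref{hardy} and monotone convergence, $\int_{B(y,R)}g_0(y,\cdot)^2\ls R^3$ for $R\geq1$. Sum over annuli.
\end{proof}

\section{Ancona-Gou\"ezel inequality}\label{sec:ancona}

Geodesics $\sigma:\R\to\M$ have unit speed. Given $\sigma$, let $b(w)\in\R$ be the parameter of the point of $\sigma$ closest to $w$, and let $S_\sigma=\{0\leq b\leq1\}$. The function $b$ is smooth and $1$-Lipschitz, and by (G3)
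\begin{equation}\label{gradb}
|\nabla b(w)|\ls e^{-d(\sigma(0),w)}\quad\text{for }w\in S_\sigma.
\end{equation}
It follows that there is a constant $D$ such that
\begin{equation}\label{cross}
b(x)\leq0\ \text{ and }\ b(z)\geq1\quad\Longrightarrow\quad d(\sigma(0),[x,z])\leq D.
\end{equation}
Indeed, let $\ell=d(\sigma(0),[x,z])$, and parametrize $[x,z]$ by arc length $\tau$, with $\tau=0$ at the point closest to $\sigma(0)$. The point of parameter $\tau$ is at distance at least $\max(\ell,|\tau|)$ from $\sigma(0)$. The segment crosses $S_\sigma$, so \eqref{gradb} gives $1\ls\int_\R e^{-(\ell+|\tau|)/2}d\tau$. This bounds $\ell$.

\subsection{The uniform inequality}

The following theorem is due to Ancona \cite{An} for fixed $s>0$. The uniformity in $s$ is due to Gou\"ezel \cite{Go} for random walks, and to Ledrappier and Lim \cite[Theorem 3.2]{LL} in the present setting.

\begin{theo}\label{ancona}
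If $s\in[0,1]$ and $d(y,[x,z])\leq L$, then
\[ C^{-1}g_s(x,y)\,g_s(y,z)\leq g_s(x,z)\leq C_L\,g_s(x,y)\,g_s(y,z). \]
\end{theo}

The lower bound is \eqref{easy}. The upper bound follows from two lemmas. The first plays the role of the Carleson estimate in classical proofs of the boundary Harnack principle.

\begin{lem}\label{carleson}
Let $s\in(0,1]$, let $\sigma$ be a geodesic and let $x=\sigma(0)$. For all $t\geq1$,
\[ N(t):=\int_{\{b\geq t\}}e^{-d(\sigma(t),w)}G_s(x,w)^2\,dw\;\ls\;g_s(x,\sigma(t))^2. \]
\end{lem}

\begin{proof}
Set $u=G_s(x,\cdot)$ and $n(t)=N(t)/g_s(x,\sigma(t))^2$. On $\{b\geq1\}$ we have $d(x,\cdot)\geq1$, so $|\nabla u|\ls u\asymp g_s(x,\cdot)$ there. Since $s>0$, both $u$ and $\nabla u$ are square integrable on this set. By Corollary~\ref{tail} and the Harnack inequality, $n(t)\ls1$ for $1\leq t\leq2$.

Let $t\geq2$. Let $\chi$ be equal to $0$ on $\{b\leq t-1\}$, to $1$ on $\{b\geq t\}$, and to $b-t+1$ in between. Then $\chi u\in W^{1,2}(\M)$. Testing the equation $(H+s)u=0$ against $\chi^2u$ gives
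\[ Q(\chi u)+s\|\chi u\|_2^2=\int|\nabla\chi|^2u^2. \]
By Theorem~\ref{hardy} at the point $\sigma(t)$ and by \eqref{gradb},
\[ N(t)\ls Q(\chi u)\ls\int_{\{b\geq t-1\}}e^{-2d(\sigma(t-1),w)}u(w)^2\,dw. \]
Let $r>0$. By the Harnack inequality, the ball $B(\sigma(t-1),r)$ contributes at most $C_r\,g_s(x,\sigma(t))^2$ to the last integral. Its complement contributes at most $e^{-r}N(t-1)$. Since $g_s(x,\sigma(t-1))\asymp g_s(x,\sigma(t))$, we obtain
\[ n(t)\leq C_r+Ce^{-r}n(t-1). \]
Fix $r$ such that $Ce^{-r}\leq1/2$. By induction, $n(t)\ls1$ for all $t\geq1$.
\end{proof}

The second lemma is Green's formula across $S_\sigma$. Set
\[ W_\sigma(u,v)=\int_{S_\sigma}\langle\nabla b,\;u\nabla v-v\nabla u\rangle. \]
We only use $W_\sigma$ for nonnegative $u,v$ that solve $(H+s)u=(H+s)v=0$ in the $1/2$-neighbourhood of $S_\sigma$. For such functions, (A1) and \eqref{gradb} give
\begin{equation}\label{integrand}
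|\langle\nabla b,\,u\nabla v-v\nabla u\rangle|\ls e^{-d(\sigma(0),\cdot)}\,uv\quad\text{on }S_\sigma.
\end{equation}

\begin{lem}\label{green}
If $s\in(0,1]$, $b(x)\leq-1$ and $b(z)\geq2$, then
\[ G_s(x,z)=W_\sigma\big(G_s(x,\cdot),G_s(z,\cdot)\big). \]
\end{lem}

\begin{proof}
Let $u=G_s(x,\cdot)$, $v=G_s(z,\cdot)$ and $Z=u\nabla v-v\nabla u$. By \eqref{equations},
\[ \Div Z=G_s(x,z)(\delta_x-\delta_z). \]
Outside a compact set, $|Z|\ls g_s(x,\cdot)g_s(z,\cdot)$, which is integrable because $s>0$. Cutting off at infinity, we may therefore test $\Div Z$ against the bounded Lipschitz function $\chi=\min(1,\max(b,0))$. This function is $0$ near $x$ and $1$ near $z$, so $\int\langle\nabla\chi,Z\rangle=G_s(x,z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ancona}]
By monotone convergence we may assume $s>0$. By the Harnack inequality we may assume that $y\in[x,z]$ and that $d(x,y),d(y,z)\geq2$. Let $\sigma$ be the geodesic running from $x$ to $z$ with $\sigma(0)=y$. By Lemma~\ref{green}, \eqref{integrand} and the Cauchy-Schwarz inequality,
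\[ g_s(x,z)^2\ls\int_{S_\sigma}e^{-d(y,w)}G_s(x,w)^2\,dw\;\int_{S_\sigma}e^{-d(y,w)}G_s(z,w)^2\,dw. \]
Apply Lemma~\ref{carleson} to the geodesic from $x$ towards $z$, and to the geodesic from $z$ towards $x$. The first factor is $\ls g_s(x,y)^2$, and the second is $\ls g_s(z,\sigma(1))^2\asymp g_s(z,y)^2$.
\end{proof}

By Theorem~\ref{ancona} and \eqref{cross}, for every geodesic $\sigma$ and every $s\in[0,1]$,
\begin{equation}\label{domination}
G_s(x,w)\ls g_s(x,\sigma(0))\,g_0(\sigma(0),w)\quad\text{if }w\in S_\sigma\text{ and }b(x)\notin(-1,2).
\end{equation}
Consequently, with $y=\sigma(0)$, the absolute value of the integrand in Lemma~\ref{green} is at most
\begin{equation}\label{dominant}
C\,g_s(x,y)\,g_s(y,z)\;e^{-d(y,w)}g_0(y,w)^2.
\end{equation}
By Corollary~\ref{tail}, this bound lets us pass to the limit in that lemma by dominated convergence.

\subsection{$\lambda_0$-Martin kernel}

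For $s\in(0,1]$, set
\[ k_s(x,z)=\frac{g_s(x,z)}{g_s(o,z)},\qquad\theta_s(x,z)=\frac{g_s(x,z)}{g_s(x,o)\,g_s(o,z)}. \]
By the Harnack inequality, $k_s(x,z)\leq Ce^{Cd(o,x)}$. The subtraction argument in the next proof goes back to Ancona \cite{An}.

\begin{prop}\label{martin}
Let $\xi\in\bM$. As $s\downarrow0$ and $z\to\xi$, the functions $G_s(\cdot,z)/g_s(o,z)$ converge in $C^1_{\rm loc}$ to a positive solution $k(\cdot,\xi)$ of $Hu=0$. In particular, $k_s(x,z)\to k(x,\xi)$.
\end{prop}

\begin{proof}
By Lemma~\ref{basic} and (A1), every sequence $(s_n,z_n)\to(0,\xi)$ has a subsequence along which these functions converge in $C^1_{\rm loc}$. The limit is a positive solution of $Hu=0$ with value $1$ at $o$. Let $h_1,h_2$ be two such limits. We must show that $h_1=h_2$.

Let $\sigma$ be the geodesic with $\sigma(0)=o$ and $\sigma(+\infty)=\xi$. For $t\geq1$, set $y_t=\sigma(t)$, and write $S_t,W_t$ for $S_{\sigma(t+\cdot)},W_{\sigma(t+\cdot)}$. By (G3), $b(z)\to+\infty$ as $z\to\xi$. Passing to the limit in Theorem~\ref{ancona}, with the help of \eqref{cross}, and in Lemma~\ref{green}, with the help of \eqref{dominant}, we get for $i=1,2$
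\begin{align}
h_i(x)&\ls g_0(x,y_t)\,h_i(y_t)\quad\text{if }b(x)\leq t+1,\label{upper}\\
h_i(o)&=W_t\big(G_0(o,\cdot),h_i\big).\label{flux}
\end{align}

Let $a=\inf h_1/h_2$. Then $h=h_1-ah_2$ is a nonnegative solution with $\inf h/h_2=0$. Set $\varepsilon_t=g_0(o,y_t)h(y_t)$. Fix $x\in\M$ and take $t\geq b(x)$. Using \eqref{easy} for $h_2$ and for $h$, and then \eqref{upper}, we find
\[ \varepsilon_t\ls\frac{h(y_t)}{h_2(y_t)}\ls\frac{h(x)}{g_0(x,y_t)\,h_2(y_t)}\ls\frac{h(x)}{h_2(x)}. \]
As $x$ is arbitrary, $\varepsilon_t\to0$ when $t\to\infty$.

By linearity, \eqref{flux} holds for $h$. So, by \eqref{integrand} and \eqref{domination},
\[ h(o)\ls\int_{S_t}e^{-d(y_t,w)}g_0(y_t,w)\,\big[g_0(o,y_t)h(w)\big]\,dw. \]
On $B(y_t,r)$ the bracket is at most $C_r\varepsilon_t$, by (A1). On all of $S_t$ it is at most $g_0(o,y_t)h_1(w)$, which is $\ls g_0(y_t,w)$ by \eqref{upper} and \eqref{easy}. Corollary~\ref{tail} now gives
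\[ h(o)\leq C_r\varepsilon_t+Ce^{-r/2}. \]
Letting $t\to\infty$ and then $r\to\infty$, we get $1-a=h(o)=0$. Thus $h_1\geq h_2$, and by symmetry $h_1=h_2$.
\end{proof}

\begin{prop}\label{naim}
Let $\xi\neq\eta$ in $\bM$. As $s\downarrow0$, $x\to\xi$ and $z\to\eta$, $\theta_s(x,z)$ converges to a number $\theta(\xi,\eta)\in(0,\infty)$.
\end{prop}

\begin{proof}
Let $\sigma$ be a geodesic from $\xi$ to $\eta$. Divide the identity of Lemma~\ref{green} by $g_s(x,o)g_s(o,z)$. By Proposition~\ref{martin} and \eqref{dominant}, the right side converges to the finite number $W_\sigma\big(k(\cdot,\xi),k(\cdot,\eta)\big)$. By Lemma~\ref{basic}(2), so does $\theta_s(x,z)$. The limit is positive because $1\ls\theta_s$, by \eqref{easy}.
\end{proof}

For random walks, a similar bilinear expression of the Na\"\i m kernel across a separating set appears in Kosenko and Tiozzo \cite{KT}. Since $g_s\to g_0$ pointwise, the limits of $k_s$ and $\theta_s$ are unchanged if $s=0$ is allowed. By Lemma~\ref{basic}(2), $k$ and $\theta$ are therefore the kernels of Theorem~\ref{formula}.

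\section{Convergence of measures}\label{sec:measures}

For $s\in(0,1]$, define a number $A(s)$ and a measure $\mu_s$ on the compact space $\Mh$ by
\[ A(s)=\int_{M_0}\int_{\M}g_s(x,z)^2\,dz\,dx,\qquad d\mu_s(z)=\frac{g_s(o,z)^2}{A(s)}\,dz. \]
By the Harnack inequality, $A(s)$ is finite and $\mu_s(\Mh)\asymp1$. This is Patterson's construction \cite{Pa}, with the square of the Green function as weight; see \cite{Go} and \cite{DWY} for related measures on groups. The goal of this section is the following statement.

\begin{theo}\label{measure}
As $s\downarrow0$, $\mu_s$ converges weakly to a measure $\mu$ with support $\bM$. It is the only finite measure on $\bM$ that satisfies \eqref{conformal} and $\int_{M_0}\int k(x,\xi)^2\,d\mu(\xi)\,dx=1$.
\end{theo}

\subsection{Divergence at $\lambda_0$}

The next proposition takes the place of the vanishing of the pressure in \cite{GL} and \cite[Proposition 5.1]{LL}.

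\begin{prop}\label{divergence}
$A(s)\to\infty$ as $s\downarrow0$.
\end{prop}

\begin{proof}
Otherwise $g_0(o,\cdot)\in L^2(\M)$, by monotone convergence. By the Harnack inequality and cocompactness, the nonincreasing function
\[ \beta(R)=\sup_x\int_{d(x,z)\geq R}g_0(x,z)^2\,dz \]
is then finite and tends to $0$. Suppose $d(x,z)\geq R+R'+2$, and let $U$ be the unit ball around the point of $[x,z]$ at distance $R+1$ from $x$. Every $y\in U$ satisfies $d(x,y)\geq R$ and $d(y,z)\geq R'$, and by Theorem~\ref{ancona}
\[ g_0(x,z)^2\ls\int_Ug_0(x,y)^2g_0(y,z)^2\,dy. \]
Integrating in $z$ gives $\beta(R+R'+2)\leq C\beta(R)\beta(R')$. Choosing $R'$ with $C\beta(R')\leq1/2$, we see that $\beta$ decays exponentially.

Now cut the kernel $g_s$ into the pieces where $n\leq d(x,z)<n+1$, and apply Proposition~\ref{RD} to each piece. The operator norm of $g_s$ satisfies
\[ \frac{e^{-s}}s\ls\sum_{n\geq0}(n+1)^{3/2}\beta(n)^{1/2}<\infty. \]
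This is false for small $s$.
\end{proof}

Since $g_s(o,\cdot)$ is locally bounded uniformly in $s$, every weak limit of $\mu_s$ as $s\downarrow0$ is carried by $\bM$. We will take limits of integrals with the following elementary lemma.

\begin{lem}\label{limits}
Suppose that $s_n\downarrow0$ and $\mu_{s_n}\to\mu$ weakly. Let $F_s$ be uniformly bounded Borel functions on $\M^j$. Assume that, for every $\zeta\in(\bM)^j$, $F_s(z)$ has a limit $F(\zeta)$ as $(s,z)\to(0,\zeta)$. Then $F$ is continuous and $\int F_{s_n}\,d\mu_{s_n}^{\otimes j}\to\int F\,d\mu^{\otimes j}$.
\end{lem}

\begin{proof}
Continuity follows from a diagonal argument. Extend $F$ continuously to $\Mh^j$. Given $\varepsilon>0$, compactness gives an open neighbourhood $V$ of $(\bM)^j$ such that $|F_s-F|<\varepsilon$ on $V\cap\M^j$ for all small $s$. The complement of $V$ has $\mu_{s_n}^{\otimes j}$-measure tending to $0$, and $\int F\,d\mu_{s_n}^{\otimes j}\to\int F\,d\mu^{\otimes j}$.
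\end{proof}

\subsection{Uniqueness of the conformal measure}

Call a finite measure on $\bM$ \emph{conformal} if it satisfies \eqref{conformal}. Uniqueness comes from Sullivan's shadow argument \cite{Su1}.

\begin{prop}\label{unique}
A nonzero conformal measure has support $\bM$. Any two such measures are proportional.
\end{prop}

\begin{proof}
Let $\mu\neq0$ be conformal. In this proof, constants may depend on $\mu$. The support of $\mu$ is closed and $\Gamma$-invariant, so it is $\bM$ by (G1). For a unit vector $v$, the measure of the open hemisphere $\{\xi:\angle(v,\xi)<\pi/2\}$ is thus positive, and it is lower semicontinuous in $v$. Hence it is bounded below by a positive constant for $v$ based in $M_0$.

For $d(o,z)\geq1$, define the shadow
\[ \Sh(z)=\{\xi\in\bM:\ d(z,[o,\xi))\leq D+1\}. \]
By (G3) and \eqref{cross}, it contains the hemisphere $\{\xi:\angle_z(o,\xi)>\pi/2\}$. So, if $z\in\gamma M_0$, then $\mu(\gamma^{-1}\Sh(z))\asymp1$. For $\xi\in\Sh(z)$, Theorem~\ref{ancona} gives $k(\gamma o,\xi)\asymp k(z,\xi)\asymp1/g_0(o,z)$. Evaluating \eqref{conformal} on $\Sh(z)$, we obtain
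\begin{equation}\label{shadow}
\mu(\Sh(z))\asymp g_0(o,z)^2.
\end{equation}

Let $f\geq0$ be continuous on $\Mh$, and let $\Sigma_n=\{z:|d(o,z)-n|\leq1\}$ for $n\geq2$. By \eqref{shadow} and Fubini's theorem,
\[ \int_{\Sigma_n}f(z)\,g_0(o,z)^2\,dz\asymp\int_{\bM}\int_{\{z\in\Sigma_n:\ \xi\in\Sh(z)\}}f(z)\,dz\,d\mu(\xi). \]
Let $\xi_n$ be the point of $[o,\xi)$ at distance $n$ from $o$. The domain of the inner integral contains $B(\xi_n,1)$ and is contained in $\overline B(\xi_n,2D+3)$. So it has volume $\asymp1$ and converges to $\xi$ in $\Mh$. By dominated convergence,
\[ \limsup_{n\to\infty}\int_{\Sigma_n}f(z)\,g_0(o,z)^2\,dz\asymp\int_{\bM}f\,d\mu, \]
with constants independent of $f$.

The left side does not involve $\mu$. Therefore any two nonzero conformal measures $\mu,\mu'$ satisfy $\mu\geq a\mu'$ for some $a>0$. Take the largest such $a$. The measure $\mu-a\mu'$ is conformal and dominates no positive multiple of $\mu'$, so it is zero.
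\end{proof}

\begin{proof}[Proof of Theorem~\ref{measure}]
By definition,
\[ \gamma_*\mu_s=k_s(\gamma o,\cdot)^2\mu_s\qquad\text{and}\qquad\int_{M_0}\int k_s(x,z)^2\,d\mu_s(z)\,dx=1. \]
By Proposition~\ref{martin} and Lemma~\ref{limits}, every weak limit of $\mu_s$ is conformal and has the stated normalization. By Proposition~\ref{unique}, there is only one such measure, and its support is $\bM$.
\end{proof}

Set $c(x,y)=\int_{\bM}k(x,\xi)k(y,\xi)\,d\mu(\xi)$, a positive number. Lemma~\ref{limits}, applied to $F_s=k_s(x,\cdot)k_s(y,\cdot)$, gives the following.

\begin{cor}\label{first}
For all $x,y\in\M$, as $s\downarrow0$,
\[ \frac1{A(s)}\int_{\M}g_s(x,z)\,g_s(z,y)\,dz\longrightarrow c(x,y). \]
\end{cor}

\section{Proof of Theorem~\ref{main}}\label{sec:proof}

\subsection{Derivatives of the Green function}

By the semigroup property,
\begin{equation}\label{square}
\int_{\M}g_s(x,z)\,g_s(z,y)\,dz=\int_2^\infty(t-2)\,e^{-st}q_t(x,y)\,dt.
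\end{equation}
This is a regularized form of $-\partial_sG_s(x,y)$. By Corollary~\ref{first}, its behaviour at $s=0$ is determined by that of $A(s)$.

\begin{theo}\label{asymptotic}
There is $\kappa\in(0,\infty)$ such that $A(s)\sim\dfrac1{2\sqrt{\kappa s}}$ as $s\downarrow0$.
\end{theo}

We deduce Theorem~\ref{asymptotic} from an estimate of
\[ I(s)=\int_{M_0\times\M\times\M}g_s(x,y)\,g_s(y,z)\,g_s(z,x)\,dx\,dy\,dz. \]
Let $p(x,y,z)$ be the point of $[x,y]$ closest to $z$. By (G2) it is a centre of the triangle $xyz$, and $p$ extends to triples of distinct boundary points. Fix a continuous function $\rho\geq0$ on $\M$, with compact support, such that $\sum_{\gamma\in\Gamma}\rho\circ\gamma=1$. Define
\begin{equation}\label{kappa}
\kappa=\int\rho\big(p(\xi,\eta,\zeta)\big)\,\theta(\xi,\eta)\,\theta(\eta,\zeta)\,\theta(\zeta,\xi)\,d\mu(\xi)\,d\mu(\eta)\,d\mu(\zeta),
\end{equation}
where the integral is over triples of distinct points of $\bM$.

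\begin{prop}\label{triangle}
We have $0<\kappa<\infty$, and $I(s)/A(s)^3\to\kappa$ as $s\downarrow0$.
\end{prop}

For random walks, Gou\"ezel used centres of triangles to prove the a priori estimate $I\asymp A^3$ \cite[Section 3.1]{Go}. The proof below turns that decomposition into an identity.

\begin{proof}
The function $\Phi(x,y,z)=g_s(x,y)g_s(y,z)g_s(z,x)$ is $\Gamma$-invariant, and $p$ is equivariant. Hence
\[ I(s)=\sum_{\gamma}\int_{M_0\times\M^2}\rho(\gamma p)\,\Phi
=\sum_\gamma\int_{\gamma M_0\times\M^2}\rho(p)\,\Phi=\int_{\M^3}\rho(p)\,\Phi. \]
By the definitions of $\theta_s$ and $\mu_s$, this reads
\[ \frac{I(s)}{A(s)^3}=\int F_s\,d\mu_s^{\otimes3},\qquad
F_s(x,y,z)=\rho\big(p(x,y,z)\big)\,\theta_s(x,y)\,\theta_s(y,z)\,\theta_s(z,x). \]
Where $\rho(p)\neq0$, the three sides of the triangle pass within a bounded distance of $o$, by (G2). So $F_s\ls1$, by Theorem~\ref{ancona}.

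Let $s\downarrow0$ and $(x,y,z)\to(\xi,\eta,\zeta)\in(\bM)^3$. If the three limit points are distinct, then $F_s$ converges to the integrand of \eqref{kappa}, by Proposition~\ref{naim} and (G2). If two of them coincide, then the corresponding side leaves every compact set, and $F_s$ is eventually $0$. Thus Lemma~\ref{limits} applies: the limit function $F$ is continuous, and $I(s)/A(s)^3\to\int F\,d\mu^{\otimes3}=\kappa$.

Every triple of distinct boundary points has a translate at which $F>0$. Since $\mu$ has support $\bM$, it follows that $\kappa>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{asymptotic}]
Let $\tau(t)=\int_{M_0}q_t(x,x)\,dx$. By the semigroup property,
\[ A(s)=\int_2^\infty(t-2)\,e^{-st}\tau(t)\,dt,\qquad 2I(s)=\int_3^\infty(t-3)^2e^{-st}\tau(t)\,dt. \]
For $t\geq2$ we have $0\leq t(t-2)-\max(t-3,0)^2\leq4(t-2)$. Therefore
\[ 0\leq-A'(s)-2I(s)\leq4A(s). \]
By Propositions~\ref{divergence} and~\ref{triangle}, as $s\downarrow0$,
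\[ A(s)^{-2}\to0\qquad\text{and}\qquad\frac{d}{ds}A(s)^{-2}=-\frac{2A'(s)}{A(s)^3}\to4\kappa. \]
Hence $A(s)^{-2}\sim4\kappa s$.
\end{proof}

\subsection{Proof of Theorem~\ref{main} and Theorem~\ref{formula}}

As in \cite{GL} and \cite{LL}, we combine a Tauberian theorem with the monotonicity that comes from self-adjointness. Fix $x,y\in\M$ and set, for $t\geq0$,
\[ \phi(t)=q_{t+2}(x,x)+2q_{t+2}(x,y)+q_{t+2}(y,y)=\big\|e^{-tH/2}\big(q_1(x,\cdot)+q_1(y,\cdot)\big)\big\|_2^2. \]
Since $H\geq0$, the function $\phi$ is nonincreasing. By \eqref{square}, Corollary~\ref{first} and Theorem~\ref{asymptotic}, as $s\downarrow0$,
\[ \int_0^\infty e^{-st}\,t\,\phi(t)\,dt\sim\frac{L}{\sqrt s},\qquad L=\frac{c(x,x)+2c(x,y)+c(y,y)}{2\sqrt\kappa}>0. \]
By (A5), $U(T)=\int_0^Tt\phi(t)\,dt\sim2L\sqrt{T/\pi}$ as $T\to\infty$. For $a>1$, monotonicity gives
\[ \phi(aT)\leq\frac{2\big(U(aT)-U(T)\big)}{(a^2-1)T^2}\leq\phi(T). \]
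The middle term is asymptotic to $\frac{4(\sqrt a-1)}{a^2-1}\,\frac{L}{\sqrt\pi}\,T^{-3/2}$. Letting $T\to\infty$ and then $a\downarrow1$, we obtain $t^{3/2}\phi(t)\to L/\sqrt\pi$.

The case $x=y$ gives $t^{3/2}q_t(x,x)\to c(x,x)/(2\sqrt{\pi\kappa})$. Subtracting the two diagonal terms from $\phi$, we conclude that, for all $x,y\in\M$,
\[ \lim_{t\to\infty}t^{3/2}e^{\lambda_0t}\wp(t,x,y)=\frac{c(x,y)}{2\sqrt{\pi\kappa}}>0. \]
This proves Theorem~\ref{main}. Together with Propositions~\ref{martin} and~\ref{naim} and Theorem~\ref{measure}, it also proves Theorem~\ref{formula}. \qed

\section{Appendix I: Rapid decay}

For completeness, we prove Proposition~\ref{RD}. The argument is the known one by centres of triangles; see Chatterji and Ruane \cite{CR} and Sapir \cite{Sa}. Write $|\gamma|=d(o,\gamma o)$.

\begin{lem}\label{discrete}
Let $R\geq1$, and let $f_1,f_2,f_3\geq0$ be functions on $\Gamma$, one of which vanishes outside $\{|\gamma|\leq R\}$. Then
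\[ \sum_{\gamma_1\gamma_2\gamma_3=e}f_1(\gamma_1)f_2(\gamma_2)f_3(\gamma_3)\ls R^{3/2}\,\|f_1\|_2\|f_2\|_2\|f_3\|_2. \]
\end{lem}

\begin{proof}
By cyclic symmetry, we may assume that the support condition holds for $f_1$. Set $r=1+\diam M_0$ and
\[ E=\big\{(\alpha,\alpha')\in\Gamma^2:\ d(o,[\alpha o,\alpha'o])\leq r,\ \min(|\alpha|,|\alpha'|)\leq R+r\big\}. \]
Define matrices $P_i(\alpha,\alpha')=1_E(\alpha,\alpha')f_i(\alpha^{-1}\alpha')$. If $(\alpha,\alpha\gamma)\in E$, then $\alpha^{-1}o$ lies within $r$ of $[o,\gamma o]$ and within $R+r$ of one of its ends. For given $\gamma$, this leaves $\ls R$ choices of $\alpha$. So the Hilbert-Schmidt norms satisfy $\|P_i\|_{HS}^2\ls R\|f_i\|_2^2$.

Suppose $\gamma_1\gamma_2\gamma_3=e$ and $|\gamma_1|\leq R$. Choose $\alpha_1\in\Gamma$ that moves $p(o,\gamma_1o,\gamma_1\gamma_2o)$ into $M_0$, and set $\alpha_2=\alpha_1\gamma_1$, $\alpha_3=\alpha_2\gamma_2$. Then $\gamma_i=\alpha_i^{-1}\alpha_{i+1}$, with indices modulo $3$, so the $\alpha_i$ determine the $\gamma_i$. By (G2), the three segments $[\alpha_io,\alpha_{i+1}o]$ pass within $r$ of $o$. In particular $|\alpha_1|,|\alpha_2|\leq R+r$, and the three pairs $(\alpha_i,\alpha_{i+1})$ belong to $E$. The sum in the statement is therefore at most
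\[ \sum_{\alpha_1,\alpha_2,\alpha_3}P_1(\alpha_1,\alpha_2)P_2(\alpha_2,\alpha_3)P_3(\alpha_3,\alpha_1)\leq\|P_1\|_{HS}\|P_2\|_{HS}\|P_3\|_{HS}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{RD}]
In the first case, we may translate so that the ball has its centre in $M_0$. Set
\[ f_1(\gamma)=\|v\|_{L^2(\gamma M_0)},\quad f_2(\gamma)=\|T\|_{L^2(M_0\times\gamma M_0)},\quad f_3(\gamma)=\|u\|_{L^2(\gamma^{-1}M_0)}. \]
Their $\ell^2$ norms are $\|v\|_2$, $\|T\|_\Gamma$ and $\|u\|_2$. Either $f_1$ or $f_2$ vanishes for $|\gamma|>R+2\diam M_0$. By the Cauchy-Schwarz inequality, the integral over $\alpha M_0\times\beta M_0$ is at most $f_1(\alpha)f_2(\alpha^{-1}\beta)f_3(\beta^{-1})$. Sum over $\alpha,\beta\in\Gamma$ and apply Lemma~\ref{discrete}.
\end{proof}

\section{Appendix II: Geometry and potential theory on $\M$}

We collect the classical facts used above. Recall that the curvature is at most $-1$ and that $\M$ has bounded geometry.

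\subsection{Geometry}

A general reference is \cite{BH}.

\begin{itemize}
\item[(G1)] With the cone topology, $\Mh$ is compact and metrizable. The group $\Gamma$ acts on it by homeomorphisms, and every orbit in $\bM$ is dense in $\bM$.

\item[(G2)] The point $p(x,y,z)$ of $[x,y]$ closest to $z$ is within distance $1$ of each side of the triangle $xyz$, by comparison with $\mathbb H^2$. If $x$ and $y$ tend to the same boundary point, then $d(o,[x,y])\to\infty$. If $(x,y,z)$ tends to a triple $(\xi,\eta,\zeta)$ of distinct boundary points, then $p(x,y,z)$ tends to the foot $p(\xi,\eta,\zeta)$ of the perpendicular from $\zeta$ to the geodesic $(\xi,\eta)$.

(For the last point, an accumulation point of $p(x,y,z)$ in $\bM$ would be an end of all three limiting sides, which is impossible. An accumulation point in $\M$ is the foot of a perpendicular from $\zeta$, and this foot is unique.)

\item[(G3)] Let $\sigma$ be a geodesic, and let $\sigma(b(w))$ be its closest point to $w$. Then $b$ is smooth and
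\[ |\nabla b(w)|\leq\frac1{\cosh d(w,\sigma)}. \]
The set $\{b>t\}$ is the open cone with vertex $\sigma(t)$, axis $\dot\sigma(t)$ and angle $\pi/2$. In particular, $b(w)\to\pm\infty$ as $w\to\sigma(\pm\infty)$.

(The normal exponential map of $\sigma$ is a diffeomorphism. A Jacobi field $J$ of a variation through geodesics issuing orthogonally from $\sigma$ has $J'(0)\perp J(0)$ and $|J|''\geq|J|$. Hence $|J(r)|\geq|J(0)|\cosh r$, which gives the gradient bound.)
\end{itemize}

\subsection{Analysis}

See \cite{Gr} for the basic properties of the heat kernel.

\begin{itemize}
\item[(A1)] (Cheng-Yau \cite{CY}) If $s\in[0,1]$ and $u\geq0$ solves $(H+s)u=0$ in $B(x,1/2)$, then $|\nabla u(x)|\leq Cu(x)$. Moreover, by interior elliptic estimates, if $s_n\to0$ and $u_n$ are locally uniformly bounded solutions of $(H+s_n)u_n=0$ in an open set, then a subsequence converges in $C^2_{\rm loc}$ to a solution of $Hu=0$.

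\item[(A2)] (Li-Yau \cite{LY}) For $t\geq1$ and $d(y,y')\leq1$, we have $q_t(x,y)\leq Cq_{t+1}(x,y')$. For $0<t\leq1$, we have $q_t(x,y)\leq Ct^{-m/2}e^{-d(x,y)^2/(5t)}$.

\item[(A3)] We have $\lambda_0>0$ (McKean \cite{Mc}). The equation $Hh=0$ has a positive solution on $\M$ (\cite[Theorem 2.1]{Su2}).

\item[(A4)] The first Dirichlet eigenvalue of a bounded smooth domain $\Omega$ is larger than $\lambda_0$, so the maximum principle holds in $\Omega$ for $H+s$, $s\geq0$. As a ball $\Omega$ increases to $\M$, its Dirichlet heat kernel increases to $\wp$. Hence its Dirichlet Green function $G^\Omega_s$ increases to $G_s$.

\item[(A5)] (Hardy-Littlewood-Karamata; see \cite[XIII.5]{Fe}) If $f\geq0$, $L>0$ and $\int_0^\infty e^{-st}f(t)\,dt\sim Ls^{-1/2}$ as $s\downarrow0$, then $\int_0^Tf(t)\,dt\sim2L\sqrt{T/\pi}$ as $T\to\infty$.
\end{itemize}

\end{document}
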